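# A short proof of the characterization of the dual mixed volume, with a correction in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dulio, Gardner and Peri stated that a nonnegative, additive, rotation invariant functional on $n$-tuples of star sets in $\mathbb R^n$, vanishing when two arguments meet only at the origin, is a multiple of the dual mixed volume. We give a short proof for star sets when $n\ge3$ and for star bodies when $n\ge2$. The remaining case, star sets in the plane, is false. For star sets the statement is equivalent to the Borel Ruziewicz problem, recently solved by Slutsky. Our main step is a new one-page solution of that problem on spheres, starting from the classical spectral gap. An appendix proves the spectral gap, so only textbook results are assumed.

## 1. Introduction

Let $n\ge 2$, let $\Omega=S^{n-1}$, and let $\sigma$ be normalized surface measure on $\Omega$. Write $C(\Omega)$ for the continuous real functions and $B(\Omega)$ for the bounded Borel real functions. Functions that agree almost everywhere are not identified.

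As in [DGP], we identify a *star set* with its radial function, an arbitrary nonnegative element of $B(\Omega)$. A *star body* is a star set with continuous radial function. Radial addition is addition of functions, and two star sets meet only at the origin exactly when the product of their radial functions is zero. The dual mixed volume is
$$\widetilde V(f_1,\dots,f_n)=\kappa_n\int_\Omega f_1\cdots f_n\,d\sigma ,$$
where $\kappa_n$ is the volume of the unit ball.

Let $\mathcal A$ be $C(\Omega)$ or $B(\Omega)$, and let $\mathcal A_+$ be its cone of nonnegative functions. We consider three conditions on a functional $F:\mathcal A_+^n\to[0,\infty)$.

- **(A)** $F$ is additive in each argument.
- **(V)** $F(f_1,\dots,f_n)=0$ whenever $f_if_j=0$ for some $i\ne j$.
- **(R)** $F(f_1\circ g,\dots,f_n\circ g)=F(f_1,\dots,f_n)$ for all $g\in SO(n)$.

**Theorem 1.** *Let $F:\mathcal A_+^n\to[0,\infty)$ satisfy (A).*

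*(i) There is a positive linear functional $\mu$ on $C(\Omega^n)$, respectively $B(\Omega^n)$, with $F(f_1,\dots,f_n)=\mu(f_1\otimes\dots\otimes f_n)$.*

*(ii) If (V) holds, there is a positive linear functional $m$ on $\mathcal A$ with $F(f_1,\dots,f_n)=m(f_1\cdots f_n)$.*

*(iii) If (V) and (R) hold, and either $\mathcal A=C(\Omega)$ or $n\ge3$, then $F=c\widetilde V$ for some $c\ge0$.*

For star bodies, $\mu$ and $m$ are Radon measures by the Riesz representation theorem.

The main theorem of [DGP], Theorem B, is (iii) for star sets, stated for all $n\ge2$. Its longer form, Theorem 5.1 there, also includes star bodies, and asserts (i) and (ii) with Radon measures for both classes. Every assertion of those two theorems not covered by Theorem 1 is false:

**Proposition 2.** *Let $\mathcal A=B(\Omega)$.*

*(a) For $n=2$, some $F$ satisfying (A), (V) and (R) is not a multiple of $\widetilde V$.*

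*(b) For every $n\ge2$, some $F$ satisfying (A) and (V) has no representation (i) or (ii) by a finite countably additive measure.*

### Previous work

For star bodies, Theorem 1 is proved in [DGP]. That proof extends $F$ to a multilinear form, proves its continuity, and applies a representation theorem of Stachó. Jiménez and Villanueva [JV] gave another proof, using representation theorems for polymeasures and orthogonally additive polynomials. They remark, without proof, that star sets lead to finitely additive measures. The bilinear form of (ii) for continuous functions goes back to Buskes and van Rooij [BvR].

For star sets, the argument of [DGP] has a gap. The proof of its Theorem 4.6 takes the exceptional set in Lusin's theorem to be compact, whereas that theorem provides an open exceptional set.

The missing step is substantial. A *mean* is a positive linear functional $m$ with $m(1)=1$. Any rotation invariant mean on $B(\Omega)$ gives a functional $m(f_1\cdots f_n)$ satisfying (A), (V) and (R). In view of (ii), Theorem B in dimension $n$ is therefore equivalent to the following statement:

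> Integration against $\sigma$ is the only rotation invariant mean on $B(S^{n-1})$.

Whether this holds is the *Borel Ruziewicz problem*. It fails for $n=2$ by work of Banach [Ba]. For $n\ge3$, Margulis [Ma], Sullivan [Su] and Drinfeld [Dr] settled the version for Lebesgue measurable sets in the 1980s by establishing a spectral gap. The Borel version has a further difficulty: an invariant mean might charge a Borel null set. It remained open until Slutsky's preprint [Sl] of November 2026.

Thus the only correct route to Theorem B that we know from the literature combines (ii) with [Sl]. Starting from the spectral gap, [Sl] has four stages:

1. It derives a gap in total variation for singular measures.
2. It constructs continuous flows on compact null sets by Hahn–Banach separation.
3. It combines countably many such flows into one bounded Borel flow, using orbit cutoffs and a random threshold.
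4. It identifies the resulting mean on $L^\infty$ by a duality argument.

That method also treats Euclidean space and non-isometric actions, which we do not consider.

### What is new

Proposition 4 replaces all four stages by one direct argument. We enlarge a small open set, rank its points by their inscribed balls, and count ordered pairs. No flows, singular measures or duality are needed.

Section 2 replaces the multilinear representation theorems of [DGP] and [JV] by a single Riemann sum. Proposition 2 applies classical constructions to determine the exact range of validity of the theorem. The spectral gap is not new; its proof is included for completeness.

## 2. Reduction to a linear functional

We prove (i) and (ii) for both choices of $\mathcal A$ at once. The use of partitions of unity here is standard; compare [BvR].

Since $F$ is additive and nonnegative, it is increasing in each argument. It is homogeneous in each argument for nonnegative rational scalars, hence by monotonicity for nonnegative real scalars. Consequently, if all arguments stay bounded by $M$, changing one of them by at most $\delta$ in the supremum norm changes $F$ by at most $\delta M^{n-1}F(1,\dots,1)$.

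Let $\mathcal F\subset\mathcal A_+$ be finite and let $\delta>0$. Choose finitely many $\varphi_a\in\mathcal A_+$ with $\sum_a\varphi_a=1$, and points $x_a\in\Omega$, such that
$$|f(x)-f(x_a)|\le\delta\qquad\text{whenever } f\in\mathcal F \text{ and } \varphi_a(x)>0. \tag{1}$$
For $B(\Omega)$, use the indicators of a finite Borel partition on whose cells each $f\in\mathcal F$ varies by at most $\delta$. For $C(\Omega)$, use a continuous partition of unity subordinate to small caps.

For $\mathbf a=(a_1,\dots,a_n)$ put $w_{\mathbf a}=F(\varphi_{a_1},\dots,\varphi_{a_n})$. These weights are nonnegative and sum to $F(1,\dots,1)$. Given $f_1,\dots,f_n\in\mathcal F$, replace each $f_i$ by $\sum_a f_i(x_a)\varphi_a$, which is within $\delta$ of it, and expand:
$$F(f_1,\dots,f_n)=\sum_{\mathbf a}w_{\mathbf a}\,f_1(x_{a_1})\cdots f_n(x_{a_n})+O(\delta). \tag{2}$$
The implied constant depends only on $n$, $F(1,\dots,1)$ and $\max_i\|f_i\|_\infty$.

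**Proof of (i).** The positive functionals $\Phi\mapsto\sum_{\mathbf a}w_{\mathbf a}\Phi(x_{a_1},\dots,x_{a_n})$ all have norm $F(1,\dots,1)$. By the Banach–Alaoglu theorem they have a weak-star cluster point $\mu$ as $\mathcal F$ increases and $\delta\to0$. By (2), $\mu$ represents $F$. ∎

**Proof of (ii).** Put $p=f_1\cdots f_n$ and $\mathcal F=\{f_1,\dots,f_n,p,1\}$. If $w_{\mathbf a}\ne0$, then (V) shows that for each $i\ge2$ the functions $\varphi_{a_1}$ and $\varphi_{a_i}$ are positive at a common point. So $|f_i(x_{a_i})-f_i(x_{a_1})|\le2\delta$ by (1). Applying (2) twice gives
$$F(f_1,\dots,f_n)=\sum_{\mathbf a}w_{\mathbf a}\,p(x_{a_1})+O(\delta)=F(p,1,\dots,1)+O(\delta).$$
Let $\delta\to0$. The functional $m(f)=F(f,1,\dots,1)$ is additive, positively homogeneous and nonnegative on $\mathcal A_+$. It extends to a positive linear functional on $\mathcal A$ by $m(f-h)=m(f)-m(h)$. ∎

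## 3. Small open sets have small mean

We use the spectral gap in the following form. It is due to [Ma, Su, Dr] and is proved in the appendix.

**Lemma 3.** *Let $n\ge3$ and $\eta>0$. There are $h_1,\dots,h_N\in SO(n)$, not necessarily distinct, such that $Qf=\frac1N\sum_i f\circ h_i$ satisfies*
$$\Big\|Qf-\int f\,d\sigma\Big\|_2\le\eta\|f\|_2\qquad\text{for all } f\in L^2(\sigma).$$

Write $m(A)$ for $m(1_A)$, and $B(x,t)$ for the open ball in $\Omega$ with centre $x$ and radius $t$.

**Proposition 4.** *Let $n\ge3$, let $m$ be a rotation invariant mean on $B(\Omega)$, and let $0<\varepsilon<1$. If $U$ is open and $\sigma(U)\le\varepsilon^2/8$, then $m(U)\le4\varepsilon$.*

Step 1 below is a bootstrap closure of the kind used for routing in expander networks [ALM]. Step 3 is the familiar mass transport count. They are linked by the ranking in Step 2, which works at every point, with no exceptional null set.

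**Proof.** Apply Lemma 3 with $\eta=\varepsilon/2$. Let $\gamma=h_jh_i^{-1}$, where $i$ and $j$ are independent and uniform in $\{1,\dots,N\}$. This random rotation takes finitely many values and has the same distribution as $\gamma^{-1}$. For a Borel set $A$ put
$$DA=\{x\in\Omega:\ \Pr(\gamma x\in A)>\varepsilon\}.$$
The operation $D$ preserves inclusions and takes open sets to open sets.

The function $x\mapsto\Pr(\gamma x\in A)$ is an average of rotated copies of $Q1_A$, so its $L^2$ norm is at most $\|Q1_A\|_2$. Lemma 3 gives $\|Q1_A\|_2^2\le\sigma(A)^2+\frac{\varepsilon^2}{4}\sigma(A)$. By Chebyshev's inequality,
$$\sigma(A)\le\varepsilon^2/4\quad\Longrightarrow\quad\sigma(DA)\le\sigma(A)/2. \tag{3}$$
Also, since $\gamma B(x,t)=B(\gamma x,t)$,
$$\Pr\big(B(\gamma x,t)\subset A\big)>\varepsilon\quad\Longrightarrow\quad B(x,t)\subset DA. \tag{4}$$

*Step 1: enlarge $U$.* Put $U_0=U$ and $U_{k+1}=U\cup DU_k$. These open sets increase, and $\sigma(U_k)\le\varepsilon^2/4$ by (3) and induction. Their union $W$ is open, contains $U$, and has $\sigma(W)\le\varepsilon^2/4$. Since $\gamma$ takes finitely many values, $DW=\bigcup_kDU_k\subset W$. Hence the open sets $W_k=D^kW$, $k\ge0$, decrease. By (3), $\sigma(W_k)\to0$.

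*Step 2: rank the points of $W$.* Let $r(x)=\operatorname{dist}(x,\Omega\setminus W)$. For $x\in W$, the ball $B(x,r(x))$ lies in $W_0$ and has positive measure, so we may define
$$\ell(x)=\max\{k:\ B(x,r(x))\subset W_k\}.$$
The function $\ell$ is Borel, because $\ell(x)\ge k$ means $\operatorname{dist}(x,\Omega\setminus W_k)\ge r(x)$.

Put $K(x,y)=1$ if $x,y\in W$ and $(r(y),\ell(y))\ge(r(x),\ell(x))$ in the lexicographic order. Otherwise put $K(x,y)=0$. We claim that
$$\mathbb E\,K(x,\gamma x)\le2\varepsilon\,1_W(x)\qquad\text{for every }x\in\Omega. \tag{5}$$
Fix $x\in W$. If $K(x,\gamma x)=1$, one of the following two events occurs, and each has probability at most $\varepsilon$.

- *The event $r(\gamma x)>r(x)$.* Suppose its probability exceeds $\varepsilon$. Let $t$ be the least of the finitely many values of $r(\gamma x)$ that exceed $r(x)$. By (4), $B(x,t)\subset DW\subset W$. This gives $r(x)\ge t$, a contradiction.
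- *The event that $r(\gamma x)=r(x)$ and $\ell(\gamma x)\ge\ell(x)$.* On this event $B(\gamma x,r(x))\subset W_{\ell(x)}$. If its probability exceeded $\varepsilon$, then (4) would give $B(x,r(x))\subset W_{\ell(x)+1}$, contradicting the definition of $\ell(x)$.

This proves (5).

*Step 3: count pairs.* Any two ranks are comparable, so
$$1_W(x)1_W(y)\le K(x,y)+K(y,x).$$
Write $m_x$ for $m$ applied in the variable $x$. Positivity gives $m(f)^2\le m(f^2)$. Also $m$ commutes with $\mathbb E$, which is a finite average. Using invariance of $m$, we obtain
$$\begin{aligned}
m(W)^2=m(Q1_W)^2&\le m\big((Q1_W)^2\big)\\
&=\mathbb E\,m_x\big(1_W(x)1_W(\gamma x)\big)\\
&\le\mathbb E\,m_x\big(K(x,\gamma x)\big)+\mathbb E\,m_x\big(K(\gamma x,x)\big)\\
&=2\,m_x\big(\mathbb E\,K(x,\gamma x)\big)\\
&\le4\varepsilon\,m(W).
\end{aligned}$$
In the fourth line we replaced $x$ by $\gamma^{-1}x$ in the second term and used that $\gamma^{-1}$ is distributed as $\gamma$. The last line is (5). Hence $m(U)\le m(W)\le4\varepsilon$. ∎

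**Proof of Theorem 1(iii).** By (R), the functional $m$ from (ii) is rotation invariant. If $m(1)=0$, then $m=0$ and $F=0$. Otherwise rescale so that $m(1)=1$.

We claim that $m$ is integration against a Borel probability measure. For $\mathcal A=C(\Omega)$ this is the Riesz theorem.

For $\mathcal A=B(\Omega)$ and $n\ge3$, let $A_k$ be Borel sets decreasing to $\varnothing$. Then $\sigma(A_k)\to0$. Outer regularity of $\sigma$ and Proposition 4 give $m(A_k)\to0$. So $A\mapsto m(A)$ is countably additive, and the claim follows by uniform approximation with simple functions.

Finally, let $dg$ be Haar probability measure on $SO(n)$. By invariance and Fubini's theorem, every $f\in\mathcal A$ satisfies
$$m(f)=\int_{SO(n)}m(f\circ g)\,dg=\int_\Omega\int_{SO(n)}f(gx)\,dg\,dm(x)=\int_\Omega f\,d\sigma .$$
Together with (ii), this shows that $F$ is a nonnegative multiple of $\widetilde V$. ∎

A real-valued, additive, increasing functional is nonnegative. So the variant [DGP, Theorem 6.1] follows in the same cases.

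## 4. Proof of Proposition 2

**(a)** We use the classical averaging construction of an invariant mean for an abelian group. Fix a dense open set $U\subset S^1$ with $\sigma(U)<1$.

Let $T=\{g_1,\dots,g_k\}\subset SO(2)$ and $N\ge1$. For $e\in\{1,\dots,N\}^k$ write $g^e=g_1^{e_1}\cdots g_k^{e_k}$. The set $O=\bigcap_e(g^e)^{-1}U$ is open and dense, so we can define a mean
$$m_{T,N}(f)=\frac1{N^k\sigma(O)}\sum_e\int_O f(g^ex)\,d\sigma(x).$$
It satisfies $m_{T,N}(U)=1$. Since $SO(2)$ is abelian, telescoping gives
$$|m_{T,N}(f\circ g)-m_{T,N}(f)|\le2\|f\|_\infty/N\qquad(g\in T).$$
Let $m$ be a weak-star cluster point as $T$ increases and $N\to\infty$. It is a rotation invariant mean with $m(U)=1$.

The functional $F(f_1,f_2)=m(f_1f_2)$ satisfies (A), (V) and (R). It equals $1$ at both $(1,1)$ and $(1_U,1_U)$, where $\widetilde V$ takes the different values $\pi$ and $\pi\sigma(U)$. So $F$ is not a multiple of $\widetilde V$.

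This $F$ even vanishes whenever the two star sets intersect in a set of area zero, because $m$ annihilates functions that vanish almost everywhere. Thus the variant in the appendix of [DGP] also fails for $n=2$.

**(b)** Choose distinct points $u_1,u_2,\dots\in\Omega$ and a free ultrafilter $\mathcal U$ on $\mathbb N$. Put
$$F(f_1,\dots,f_n)=\lim_{j\to\mathcal U}f_1(u_j)\cdots f_n(u_j).$$
This satisfies (A) and (V). The sets $A_k=\{u_j:j\ge k\}$ decrease to $\varnothing$, but $F(1_{A_k},\dots,1_{A_k})=1$ for all $k$. A representation by a finite countably additive measure would contradict dominated convergence. ∎

## Appendix. Proof of Lemma 3

We use the generators of Lubotzky, Phillips and Sarnak [LPS]. The method, which plays a counting bound against the dimension of a representation, is that of Sarnak and Xue [SX] and Gamburd, Jakobson and Sarnak [GJS]. The count uses Jarník's arguments [Ja]; see also [BR, Theorem 2.1].

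Let $G=SU(2)$ be the group of unit quaternions, with Haar probability measure. We use these textbook facts.

- $G$ has one irreducible unitary representation $\pi_d$ of each dimension $d\ge1$. Every continuous unitary representation is an orthogonal sum of copies of these.
- If $g$ is conjugate to $e^{i\theta}$, the eigenvalues of $\pi_d(g)$ have the form $e^{ij\theta}$ with integers $|j|<d$. Hence $\|\pi_d(g)-I\|\le d\,|g-1|$.
- For a unit vector $v$, Schur orthogonality gives $\int_G|\langle\pi_d(g)v,v\rangle|^2dg=1/d$.

**1. Many integer points.** Take the six quaternions $1\pm2\mathbf i$, $1\pm2\mathbf j$, $1\pm2\mathbf k$ as letters. Call a word *reduced* if no letter is adjacent to its conjugate. We show that distinct reduced words of equal length have distinct products.

Represent the integer quaternions on $\mathbb F_5^2$ by
$$\mathbf i\mapsto\begin{pmatrix}2&0\\0&-2\end{pmatrix},\qquad \mathbf j\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
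Then $2\mathbf i,2\mathbf j,2\mathbf k$ become pairwise anticommuting involutions. Each has two eigenlines, and no two share an eigenline. So the letters become rank one matrices with six different images, and the kernel of each letter is the image of its conjugate. It follows that every reduced word has nonzero product modulo $5$.

Suppose two distinct reduced words of equal length had the same product. Cancel their common initial letters, leaving words $u,v$ of length $j\ge1$. Then $\bar uv$ is reduced and has product $5^j$, a contradiction.

Put $R=5^{k/2}$. Let $\Lambda_k\subset G$ consist of the products of reduced words of length $k\ge1$, divided by $R$. Then $|\Lambda_k|=\frac65R^2$ and $R\Lambda_k\subset\mathbb Z^4$.

**2. Few integer points in a small cap.** *Suppose $E\subset\mathbb Z^4$ lies on the sphere $|x|=R$ and has diameter at most $L$, where $L\ge1$ and $2L^5<R$. Then $|E|=O(L^{5/3})$.*

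For $x_0,\dots,x_4\in E$, each $x_i-x_0$ has length at most $L$. Its component in the direction of $x_0$ has size $|x_i-x_0|^2/(2R)\le L^2/(2R)$. The determinant of the four differences is therefore at most $2L^5/R<1$ in absolute value. Being an integer, it is zero. So $E$ lies in an affine hyperplane.

Slice by a coordinate that is nonconstant on this hyperplane. This covers $E$ by at most $L+1$ circles, possibly degenerate. The points of $E$ on one circle, if there are at least three, are the vertices of a convex polygon of perimeter at most $2\pi L$. Its cyclically oriented edge vectors are distinct integer vectors in a plane, so they are at mutual distance at least $1$. Hence $O(L^{2/3})$ of them have length at most $L^{1/3}$. At most $2\pi L^{2/3}$ are longer. Summing over the circles proves the bound.

**3. A gap in large dimensions.** Let $A_k=\sum_{w\in\Lambda_k}\pi_d(w)$. These operators are self-adjoint, $\|A_1\|\le6$, and multiplication of reduced words gives
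$$A_2=A_1^2-6I,\qquad A_{k+1}=A_1A_k-5A_{k-1}\quad(k\ge2).$$
Suppose $A_1$ has a unit eigenvector $v$ with eigenvalue at least $2\sqrt5$. Write this eigenvalue as $s+5/s$, with $\sqrt5\le s\le5$. Then $A_kv=a_kv$ for real numbers $a_k$, with $a_1\ge s$ and $a_2-sa_1=25/s^2-1\ge0$. The recurrence gives $a_{k+1}\ge sa_k$ by induction. Thus $a_k\ge s^k$.

Let $Z=\{g\in G:|g-1|\le1/(2d)\}$. Its Haar measure $\beta$ is comparable to $d^{-3}$. Put $\psi=\sum_{w\in\Lambda_k}1_{wZ}$. Since $\operatorname{Re}\langle\pi_d(z)v,v\rangle\ge\frac12$ on $Z$,
$$\Big|\int_G\psi(g)\langle\pi_d(g)v,v\rangle\,dg\Big|=a_k\Big|\int_Z\langle\pi_d(z)v,v\rangle\,dz\Big|\ge\frac{s^k\beta}2 .$$
By Cauchy–Schwarz and Schur orthogonality, the square of the left side is at most $\|\psi\|_2^2/d\le\|\psi\|_\infty|\Lambda_k|\beta/d$. Therefore
$$s^{2k}=O\big(\|\psi\|_\infty R^2d^2\big).$$

For large $d$, choose $k$ with $d^{6/5}\le R<\sqrt5\,d^{6/5}$, and put $L=R/d$. Then $L$ is comparable to $R^{1/6}$, so $L\ge1$ and $2L^5<R$. For each $g$, the set $\{Rw:w\in\Lambda_k,\ g\in wZ\}$ has diameter at most $L$. Part 2 gives $\|\psi\|_\infty=O(L^{5/3})$, and so
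$$s^{2k}=O(R^4L^{-1/3})=O(R^{4-1/18})=O\big((5^{71/72})^{2k}\big).$$
All implied constants are absolute, and $k\to\infty$ as $d\to\infty$. Thus $s$ is bounded away from $5$ for large $d$. Hence there are $c>0$ and $d_0$ such that $A_1\le(6-c)I$ for all $d\ge d_0$. For these $d$ and all $v$,
$$\sum_{w\in\Lambda_1}\|\pi_d(w)v-v\|^2=12\|v\|^2-2\langle A_1v,v\rangle\ge2c\|v\|^2 .$$

**4. All representations of $G$.** For each $d$ with $2\le d<d_0$, choose finitely many elements of $G$ with no common nonzero fixed vector in $\pi_d$. Add them to $\Lambda_1$ to obtain a finite set $T$. There is then $c'>0$ with $\sum_{w\in T}\|\pi_d(w)v-v\|^2\ge c'\|v\|^2$ for all $d\ge2$ and all $v$. Decomposing into irreducibles, every continuous unitary representation $\pi$ satisfies
$$\|\pi(g)v-v\|^2\le\frac4{c'}\sum_{w\in T}\|\pi(w)v-v\|^2\qquad(g\in G). \tag{6}$$

**5. The sphere.** For each triple of coordinates in $\mathbb R^n$, the group $G$ maps onto the copy of $SO(3)$ acting on those coordinates. Let $T'\subset SO(n)$ be the union of the images of $T$.

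Every element of $SO(n)$ is a product of at most $n(n-1)/2$ rotations in coordinate planes. Since $n\ge3$, each factor lies in one of these copies of $SO(3)$. By (6) and the triangle inequality, there is $C=C(n)\ge1$ with
$$\|f\circ g-f\|_2\le C\max_{w\in T'}\|f\circ w-f\|_2\qquad(g\in SO(n),\ f\in L^2(\sigma)).$$
If $\int f\,d\sigma=0$, averaging over $g$ shows that some $w\in T'$ has $\|f\circ w-f\|_2\ge\|f\|_2/C$. For this $w$, the parallelogram law gives
$$\Big\|\frac{f+f\circ w}2\Big\|_2^2\le\Big(1-\frac1{4C^2}\Big)\|f\|_2^2 .$$
So the operator $Q_0f=\frac1{2|T'|}\sum_{w\in T'}(f+f\circ w)$ has norm less than $1$ on functions of integral zero. It fixes constants, and each of its powers is an average over a finite list of rotations. A sufficiently high power is the required $Q$. ∎

## References

[ALM] S. Arora, F. T. Leighton and B. M. Maggs, On-line algorithms for path selection in a nonblocking network, *SIAM J. Comput.* 25 (1996), 600–625.

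[Ba] S. Banach, Sur le problème de la mesure, *Fund. Math.* 4 (1923), 7–33.

[BR] J. Bourgain and Z. Rudnick, On the nodal sets of toral eigenfunctions, arXiv:1003.1743.

[BvR] G. Buskes and A. van Rooij, Almost $f$-algebras: commutativity and the Cauchy–Schwarz inequality, *Positivity* 4 (2000), 227–231.

[DGP] P. Dulio, R. J. Gardner and C. Peri, Characterizing the dual mixed volume via additive functionals, arXiv:1312.4072. All numbering and comments above refer to the arXiv version of December 2013.

[Dr] V. G. Drinfeld, Finitely additive measures on $S^2$ and $S^3$, invariant with respect to rotations, *Funct. Anal. Appl.* 18 (1984), 245–246.

[GJS] A. Gamburd, D. Jakobson and P. Sarnak, Spectra of elements in the group ring of $SU(2)$, *J. Eur. Math. Soc.* 1 (1999), 51–85.

[Ja] V. Jarník, Über die Gitterpunkte auf konvexen Kurven, *Math. Z.* 24 (1926), 500–518.

[JV] C. H. Jiménez and I. Villanueva, Characterization of dual mixed volumes via polymeasures, arXiv:1408.6796.

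[LPS] A. Lubotzky, R. Phillips and P. Sarnak, Hecke operators and distributing points on the sphere I, *Comm. Pure Appl. Math.* 39 (1986), S149–S186.

[Ma] G. A. Margulis, Some remarks on invariant means, *Monatsh. Math.* 90 (1980), 233–235.

[Sl] K. Slutsky, The Borel Ruziewicz problem, arXiv:2611.24066.

[Su] D. Sullivan, For $n>3$ there is only one finitely additive rotationally invariant measure on the $n$-sphere defined on all Lebesgue measurable subsets, *Bull. Amer. Math. Soc.* 4 (1981), 121–123.

[SX] P. Sarnak and X. Xue, Bounds for multiplicities of automorphic representations, *Duke Math. J.* 64 (1991), 207–227.
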